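\documentclass[11pt,nofootinbib,prd]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}

\begin{document}
\title{A Gamma-Ray Floor for the Leptonic Higgs as a Messenger of Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter that annihilates or decays through a leptonic Higgs doublet makes cosmic positrons from $\tau$ leptons. We derive inequalities that bound this positron flux by the gamma-ray flux of the same $\tau$s. They hold for every $\tau$ energy spectrum, and hence for all cascades, messenger masses and boost factors at once. For $\tau$s below 4 TeV in a standard halo, they limit the $\tau$ share of the AMS-02 flux at 410 GeV to about 5\% for decays and 12\% for annihilations. For $\tau$s up to 100 TeV the limits are 15\% and 33\%. One form of the bound allows an arbitrary diffusion tensor. Another allows an arbitrary arrangement of sources: with standard transport, a dark disc of any thickness that supplied the positrons would be at least twice as bright as the measured isotropic gamma-ray background.
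\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The rise in the cosmic positron fraction found by PAMELA \cite{pamela} has been confirmed by AMS-02, which has now measured the positron flux up to 1 TeV \cite{ams}. Its origin is still unsettled. Goh, Hall and Kumar (GHK) \cite{ghk} proposed that Dark Matter (DM) reaches the visible sector through a Higgs doublet coupled only to leptons, so that the positrons come from $\tau$ decays. They found that decaying DM was safe from the gamma-ray limits of the time. For annihilating DM they observed that clumps could boost the positrons more than the photons.

Gamma-ray data have since excluded the simplest versions of this idea. The isotropic gamma-ray background (IGRB) measured by Fermi \cite{igrb} gives lifetime limits of order $10^{28}$ s for two-body decays \cite{cirelli,blanco}. Dwarf galaxies and the Galactic Center limit annihilation to $\tau^+\tau^-$ to a few tens of percent of the positron flux \cite{zhan}, and the microwave background is also constraining \cite{slatyer}. Cascades with a specified number of steps have been treated in \cite{mardon,elor}. The closest attempt at a general statement is that of Belotsky {\it et al.} and Laletin \cite{belotsky,laletin}. They propagate one fitted positron spectrum and find that its final-state radiation conflicts with the IGRB once unresolved sources are subtracted.

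Each of these results fixes an injection spectrum, a source distribution and a propagation model, and changing them matters. A dark disc \cite{belotsky} or a local overdensity \cite{hektor} lowers the ratio of photons to positrons. Slow diffusion near the Galactic plane reduces the DM contribution that is needed to less than half of the flux, which revives the $\mu^+\mu^-$ channel, though not the $\tau^+\tau^-$ channel \cite{lv}.

In this work we ask for the largest positron flux that \emph{any} population of $\tau$s can deliver for a given photon flux. We are not aware of an earlier bound of this kind. The method of optimizing over an unknown distribution is borrowed from halo-independent analyses of direct detection \cite{ibarra}. Profumo \cite{profumo} has minimized the gamma-ray flux of a single clump that gives a detectable $e^\pm$ anisotropy, and section \ref{local} extends that kind of argument to arbitrary distributions and spectra. For a single channel with fixed astrophysics, the limits of \cite{blanco} remain stronger than ours. The gain is that one bound covers the entire class.

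Section \ref{idea} explains why such a bound exists, and section \ref{spectra} gives the $\tau$ decay spectra. In section \ref{astro} we derive the inequalities and apply them to halos, discs and clumps. Sections \ref{lhc} and \ref{models} give the consequences for the LHC and for the models of \cite{ghk}, and we conclude in section \ref{conclude}. All numbers were evaluated by hand from the formulae shown, without an event generator or a propagation code.

\section{The $\tau$ as a Messenger of Both Signals}\label{idea}

What can a model builder choose? The DM mass, the messenger masses and the cascade determine only the rate $Q_\tau(\vec r,E_\tau,P)$ at which $\tau$s appear, per unit volume, energy and polarization. The rest is Standard Model physics. We therefore take $Q_\tau\geq 0$ to be arbitrary, subject to three assumptions. The source is steady over the positron cooling time, about $10^6$ years. It emits isotropically. Finally, $\tau^+$ and $\tau^-$ are produced with equal spectra and opposite helicities.

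It is convenient to trade $Q_\tau$ for its column density,
\be\label{J}
dJ=\frac{1}{4\pi}\Big\langle\int_0^\infty ds\,Q_\tau\Big\rangle\,dE_\tau\,dP ,
\ee
where $s$ is the distance from the Sun. The average is over the sky at latitudes $|\vartheta|>20^\circ$, unless stated otherwise. If one $\tau$ gives $N_i$ photons in an energy window $i$, the mean intensity in that window is
\be\label{I}
I_i=\int N_i\,dJ .
\ee

Can the positron flux be written in the same way? It cannot, since it depends on transport. We will show, however, that it is bounded \emph{above} by the integral of a known function against the same $dJ$. If that function lies below a combination $\sum_i k_iN_i$ at every $E_\tau$ and $P$, the unknown $dJ$ drops out. The problem then reduces to finding a few weights $k_i$.

\section{The Leptonic Higgs and the $\tau$ Decay Spectra}\label{spectra}

The leptonic doublet contains a scalar $H$, a pseudoscalar $A$ and a charged state $H^\pm$. Let $P$ be the polarization of the $\tau^-$. The decays $H,A\to\bar\tau\tau$ give $P=0$, while the Yukawa coupling makes the $\tau^-$ from $H^-$ right-handed, $P=1$. Higgs decays thus populate $0\leq P\leq1$. We will also give halo results for the full range $|P|\leq 1$.

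We need $S_\gamma(x)$ and $S_e(x)$, the mean numbers of photons and positrons per $\tau$ with energy above $xE_\tau$. We work in the collinear limit, with standard decay distributions \cite{tsai,bhm} and measured branching ratios \cite{pdg}.

The lepton from $\tau\to l\nu\bar\nu$ lies above $x$ with probability
\be
G_P(x)=1-\frac53x+x^3-\frac13x^4-P\Big(\frac13x-x^3+\frac23x^4\Big),
\ee
with $G_P=0$ for $x>1$. We write $g_P=-G_P'$. The muon from this decay is left-handed, so its own decay is described by $G_{-1}$. For the chain $\pi\to\mu\to e$ the exact probability \cite{lipari} differs from $G_0(x/0.76)$ by less than 0.01, and we use the latter.

The hadron from $\tau\to\pi\nu$ or $K\nu$ has energy fraction $y$ with density $1+P(2y-1)$. For $\tau\to\rho\nu\to\pi\pi^0\nu$ we take a narrow $\rho$ and massless pions, with $a=m_\rho^2/m_\tau^2=0.19$. In the $\tau$ frame the squared amplitude is proportional to $h^0+P\,\vec h\cdot\hat z$. Here $h^\mu=2(p\cdot p_\nu)p^\mu-p^2p_\nu^\mu$, and $p$ is the difference of the pion momenta. Let one pion have energy $\epsilon\,m_\tau/2$ and polar angle $\theta$, and put $z=(1+\cos\theta)/2$. Averaging over the azimuth about that pion gives
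\ba\label{rho}
dN&=&\frac1Z\,[\,w(\epsilon)+P\,(2z-1)\,u(\epsilon)\,]\,d\epsilon\,dz,\qquad a\leq\epsilon\leq1,\\
w&=&(2\epsilon-1-a)^2+a(1-a),\qquad u=w-2a\,\frac{1-\epsilon}{\epsilon},\qquad Z=\frac{(1-a)^2(1+2a)}{3}.\nonumber
\ea
Both pions therefore have the same density $D_\rho(y)$, that of $y=\epsilon z$.

The remaining modes need a model. Massless phase space for $\nu+n\pi$ gives the density $n(1-y)^{n-1}$. Its mean is $0.25$ for $n=3$ and $0.20$ for $n=4$. The observed hadronic masses, about 1.15 and 1.4 GeV, imply $0.24$ and $0.20$. To favor positrons over photons, we give all the remaining charged particles (0.62 per $\tau$) the harder $n=3$ spectrum. We keep only the $\pi^0$s of the three- and four-pion modes (0.26 per $\tau$) and give them the softer $n=4$ spectrum. Final-state radiation is dropped. The neutral and charged densities are then
\ba
D_0(y)&=&0.255\,D_\rho+0.26\cdot4(1-y)^3,\nonumber\\
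D_c(y)&=&0.115\,[1+P(2y-1)]+0.255\,D_\rho+0.62\cdot3(1-y)^2,
\ea
and the yields are
\ba
S_\gamma(x)&=&2\int_x^1dy\,D_0(y)\Big(1-\frac xy\Big),\label{Sg}\\
S_e(x)&=&\frac12\Big[0.178\,G_P(x)+0.174\int_0^1dy\,g_P(y)\,G_{-1}\Big(\frac xy\Big)+\int_0^1dy\,D_c(y)\,G_0\Big(\frac{x}{0.76\,y}\Big)\Big].\label{Se}
\ea
The factor $1/2$ averages over the charge of the $\tau$.

With $L=\ln x$, equation (\ref{Sg}) integrates to $S_\gamma=0.51(A_0+PA_1)+0.52\,C$, where
\be
C=1+\tfrac{10}{3}x+4xL-6x^2+2x^3-\tfrac13x^4 .
\ee
For $x\geq a$,
\ba
ZA_0&=&\tfrac13(1.57-x^3)-2.57x+2.38x^2-1.19\,xL-0.785\,xL^2,\nonumber\\
ZA_1&=&-0.19+8.47x-7.28x^2-x^3+4.33\,xL+4.76\,x^2L+0.975\,xL^2,
\ea
while for $x\leq a$,
\be
A_0=1-0.080x+2.252\,xL,\qquad A_1=x\,(2.755+1.025L-4.722x).
\ee
The integrals in (\ref{Se}) are also elementary, and their values appear in Table \ref{yields}. For example, at $x=0.1$ and $P=0$ the $e$, $\mu$, $\pi$, $\rho$ and multi-hadron modes contribute 0.074, 0.042, 0.027, 0.034 and 0.071.

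Two properties will be used below. Both yields are linear in $P$. Also, the positron spectrum $f_e=-S_e'$ is non-increasing, since it is a positive mixture of rescaled copies of the non-increasing functions $g_P$.

For $0.1\leq x\leq0.5$ our photon spectrum lies 25--30\% below the Monte Carlo fit \cite{fornengo} used by GHK, so it errs on the side of weaker limits. We estimate the accuracy of the model at about 20\%. Other decay tables would change the weights found below, but not the form of the inequalities.

\section{Astrophysics Signals}\label{astro}

We bound the positron flux at the single energy $E=410$ GeV and write $x=E/E_\tau$. The AMS-02 fit \cite{ams} gives
\be
\Phi_{\rm AMS}=2.9\times10^{-11}\ {\rm GeV^{-1}cm^{-2}s^{-1}sr^{-1}},
\ee
with an error of about 10\%. We denote by $f$ the fraction of this flux that descends from $\tau$s.

\subsection{Positrons}\label{positrons}

The positron density $\psi$ obeys
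\be\label{diff}
-\nabla\cdot(K\nabla\psi)-\partial_E(b\,\psi)=Q_e,\qquad \Phi=\frac{c}{4\pi}\,\psi .
\ee
It vanishes on the boundary of the diffusion zone and above the highest injected energy. Convection and reacceleration are neglected, as is usual at these energies. As in \cite{ghk} we take $b=E^2/({\rm GeV}\,\tau_E)$ with $\tau_E=10^{16}$ s, so that
\be\label{unit}
\frac{b\,\Phi_{\rm AMS}}{c}=5.0\times10^{-11}\ {\rm cm^{-2}s^{-1}sr^{-1}\,kpc^{-1}} .
\ee

First let $K(\vec r,E)$ be \emph{any} positive diffusion tensor, and let $Q_\tau=q(\vec r)\,n(E_\tau,P)$. In terms of $U=b\psi$, equation (\ref{diff}) is a heat equation in the time $-E$,
\be
-\partial_EU=b^{-1}\,\nabla\cdot(K\nabla U)+Q_e .
\ee
Let $q_*$ be the maximum of $q$ in the diffusion zone, and define $U_*(E)=q_*\int n\,S_e(x)\,dE_\tau\,dP$. This function is uniform in space and solves the same equation with $q$ replaced by $q_*$. The difference $U_*-U$ therefore has a non-negative source, and it is non-negative on the boundary and at the top energy. By the maximum principle $U\leq U_*$. Using (\ref{J}), we obtain
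\be\label{bound1}
\Phi\leq\frac{c}{b\,\ell}\int S_e\,dJ,\qquad \ell\equiv\frac{1}{q_*}\Big\langle\int_0^\infty q\,ds\Big\rangle .
\ee
The length $\ell$ is the depth of the source. The diffusion tensor, the size of the zone, the local DM density and the cross section or lifetime have all disappeared. For a sum of components, (\ref{bound1}) holds with the smallest of their depths.\footnote{If the losses vary in space as $\beta(\vec r)\,b(E)$, the same argument applies with $q_*=\max(q/\beta)$.}

Next let $K$ be a scalar that depends only on energy. Absorbing boundaries can only lower $\psi$, so the free Green's function \cite{delahaye} gives
\be\label{green}
\psi\leq\frac{1}{b(E)}\int_E^\infty dE'\int d^3s\;\frac{e^{-s^2/\lambda^2}}{(\pi\lambda^2)^{3/2}}\,Q_e(\vec s,E'),\qquad
\lambda^2=4\int_E^{E'}\frac{K}{b}\,dE'' .
\ee
Hence (\ref{bound1}) holds with a smaller $q_*$, namely the largest Gaussian average of $q$ about the Sun. This in turn is at most the largest average of $q$ over a sphere centered on the Sun.

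Equation (\ref{bound1}) loses its force when the source is very thin or compact. For that case we let $Q_\tau$ be completely arbitrary. We assume only that above $E$ the coefficient $K$ is at least $K_*$ and that $b$ grows no faster than $E^2$. Then
\be
\lambda^2\geq\lambda_*^2\,\Big(1-\frac{E}{E'}\Big),\qquad \lambda_*^2=\frac{4K_*E}{b(E)} .
\ee
The photons from a source at distance $s$ fall as $1/s^2$, so the relevant property of the positron kernel is
\be\label{kernel}
s^2\,\frac{e^{-s^2/\lambda^2}}{(\pi\lambda^2)^{3/2}}\leq\frac{1}{\pi^{3/2}\,e\,\lambda},
\ee
with equality at $s=\lambda$. Suppose the sources lie within a solid angle $\Delta\Omega$, and take the average in (\ref{J}) over that region. Inserting (\ref{kernel}) in (\ref{green}), with $d^3s=s^2\,ds\,d\Omega$, gives
\be\label{bound2}
\Phi\leq\frac{c}{b\,\ell_*}\int T_e\,dJ,\qquad T_e(x)=\int_x^1\frac{f_e(x')\,dx'}{\sqrt{1-x/x'}},\qquad
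\ell_*=\frac{\pi^{3/2}e\,\lambda_*}{\Delta\Omega}.
\ee
The distances, sizes and number of the clumps have disappeared.

A disc $q(z)$ also extends to low latitudes, but it can be treated directly. Let $\Sigma=\int q\,dz$. The Gaussian average of $q$ is at most $\Sigma/(\sqrt\pi\,\lambda)$. The column averaged over the two caps is $\frac12\Sigma\,\langle1/\sin|\vartheta|\rangle=0.815\,\Sigma$. So (\ref{bound2}) holds with
\be\label{disc}
\ell_*=0.815\sqrt\pi\,\lambda_*=1.44\,\lambda_*
\ee
for any vertical profile and any position of the Sun.

Finally, $T_e$ can be bounded without a further integration. Its weight decreases with $x'$, and $f_e(x')\leq f_e(x)$. At fixed $S_e$ the integral is therefore largest when $f_e$ is constant over an interval of length $\Delta=S_e/f_e(x)$. Concavity of the square root then gives
\be\label{Tbar}
T_e\leq f_e(x)\int_0^\Delta dt\,\sqrt{\frac{x+t}{t}}\leq2\sqrt{S_e\Big(F_e+\frac{S_e}{3}\Big)}\equiv\bar T_e,\qquad F_e\equiv xf_e(x).
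\ee

\subsection{Photons}\label{photons}

We use three windows: 205--410 GeV, 410--820 GeV and 6.56--40 TeV. The yields per $\tau$ are
\be
N_1=S_\gamma(x/2)-S_\gamma(x),\quad N_2=S_\gamma(x)-S_\gamma(2x),\quad N_3=S_\gamma(16x)-S_\gamma(97.6x).
\ee

The Fermi fit to the IGRB has index 2.32, an exponential cutoff at 279 GeV, and intensity $7.2\times10^{-6}\,{\rm cm^{-2}s^{-1}sr^{-1}}$ above 100 MeV \cite{igrb}. In the same units it gives $6.9\times10^{-11}$ and $1.06\times10^{-11}$ in the first two windows. The Galactic templates of that analysis are held fixed at these energies, so extra diffuse emission would appear mainly in the isotropic term. As in \cite{belotsky,blanco}, we compare it with the mean over $|\vartheta|>20^\circ$.

For the third window we use the fact that photon showers are counted among electron candidates \cite{kistler}. Above its break, the H.E.S.S. fit to these candidates is $E^3\Phi=153\,(E/{\rm TeV})^{-1.49}\,{\rm GeV^2m^{-2}s^{-1}sr^{-1}}$ \cite{hess}. This gives $6.2\times10^{-12}$ in window 3.

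We allow the $\tau$s to produce twice the entire IGRB and about three times the entire H.E.S.S. flux:
\be\label{budget}
I_i\leq B_i,\qquad (B_1,B_2,B_3)=(14,\ 2.1,\ 2.0)\times10^{-11}\ {\rm cm^{-2}s^{-1}sr^{-1}} .
\ee
These factors are allowances for statistical and systematic errors, and do not define a formal confidence level. Our limits are linear in the $B_i$. We subtract no blazars, and we count no extragalactic or inverse Compton photons from DM.

\begin{table}[t]
\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$x$&$E_\tau$/TeV&$S_e$&$F_e$&$N_1$&$N_2$&$N_3$&a, c&b, d&e\\ \hline
0.9&0.46&$0.92-0.75P$&$16.8-12.3P$&$43.3+17.3P$&$0.2+0.2P$&0&0.46&0.29&0.49\\
0.8&0.51&$3.80-2.51P$&$31.4-16.4P$&$58.3+18.4P$&$1.8+1.5P$&0&0.82&0.69&0.88\\
0.7&0.59&$8.86-4.67P$&$43.9-15.1P$&$76.2+17.1P$&$6.1+4.5P$&0&0.81&0.91&0.97\\
0.6&0.68&$16.6-6.6P$&$56.6-9.2P$&$97.4+13.0P$&$14.9+9.1P$&0&0.71&0.92&0.91\\
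0.5&0.82&$28.3-7.5P$&$71.6-0.5P$&$123+6P$&$31.2+14.7P$&0&0.62&0.80&0.81\\
0.4&1.0&$46.5-6.5P$&$91.1+8.1P$&$153-4P$&$58.3+18.4P$&0&0.57&0.66&0.72\\
0.3&1.4&$76.5-3.4P$&$117+13P$&$186-14P$&$97.4+13.0P$&0&0.57&0.57&0.70\\
0.2&2.05&$131+2P$&$151+10P$&$213-20P$&$153-4P$&0&0.66&0.62&0.77\\
0.1&4.1&$248+5P$&$181-P$&$198-10P$&$213-20P$&0&0.98&0.96&0.97\\ \hline
0.05&8.2&$371+2P$&&$149-P$&$198-10P$&$2+P$&0.72&0.68&\\
0.025&16&$473-P$&&$101+3P$&$149-P$&$60+20P$&0.95&0.94&\\
0.02&20&$500-P$&&$88+4P$&$133+P$&$99+22P$&0.98&0.96&\\
0.0125&33&$547-P$&&$64+4P$&$101+3P$&$213+16P$&0.92&0.84&\\
0.004&102&$618-P$&&$28+2P$&$47+3P$&$494-32P$&0.74&0.61&\\ \hline
\end{tabular}
\caption{Yields per $\tau$, in units of $10^{-3}$. The last three columns give the left side of (\ref{cert}) divided by the right side, at the least favorable $P$, for the cases of Table \ref{weights}. Cases a, b and e are shown above the line, and cases c and d below it. In case e we use $\bar T_e$.}
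\label{yields}
\end{table}

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case&Bounded function&$E_\tau\leq$&Polarization&$(k_1,k_2,k_3)$&$\ell_0$/kpc\\ \hline
a&$S_e$&4.1 TeV&$0\leq P\leq1$&$(0.04,\,1.3,\,0)$&0.66\\
b&$S_e$&4.1 TeV&any&$(0.22,\,1.15,\,0)$&1.1\\
c&$S_e$&100 TeV&$0\leq P\leq1$&$(0.04,\,2.7,\,1.5)$&1.84\\
d&$S_e$&100 TeV&any&$(0.22,\,2.7,\,1.9)$&2.5\\
e&$T_e$&4.1 TeV&$0\leq P\leq1$&$(0.36,\,2.4,\,0)$&2.0\\ \hline
\end{tabular}
\caption{Weights in (\ref{cert}), and the resulting length $\ell_0$ in (\ref{main}).}
\label{weights}
\end{table}

We now need weights $k_i\geq0$ such that, for every allowed $x$ and $P$,
\be\label{cert}
S_e\leq\sum_ik_iN_i\qquad\mbox{or}\qquad T_e\leq\sum_ik_iN_i .
\ee
Table \ref{weights} lists five solutions. Both sides are linear in $P$, so only the endpoints of its range need checking. For $x\geq1$ the left side vanishes. Cases c and d follow from a and b when $x\geq0.1$, because their weights are at least as large.

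What remains is a comparison of smooth explicit functions of one variable, which we make numerically in Table \ref{yields}. The interior maxima of the ratios are broad. Between the tabulated points near these maxima we find 0.84 for case a at $x=0.75$, 0.94 for case b at $x=0.65$, and 0.98 for case c at $x=0.018$. For case e we find 0.96 and 0.95 at $x=0.75$ and $0.65$.

Integrating (\ref{cert}) against $dJ\geq0$, and using (\ref{I}) with (\ref{bound1}) or (\ref{bound2}), gives our main result:
\be\label{main}
\boxed{\ \sum_ik_iI_i\geq\frac{b\,\ell}{c}\,\Phi\ }\qquad\Longrightarrow\qquad f\leq\frac{\ell_0}{\ell},\qquad
\ell_0=\frac{c\sum_ik_iB_i}{b\,\Phi_{\rm AMS}} .
\ee
In case e, $\ell$ is replaced by $\ell_*$. The first inequality is a floor on the photon intensity that no choice of $\tau$ spectrum can lower.

The weights are close to optimal. A line at $E_\tau=4.1$ TeV with $P=1$, normalized to $I_2=B_2$, respects (\ref{budget}) and has $\int S_e\,dJ=2.8\times10^{-11}$. Case a gives $\sum_i k_iB_i=3.3\times10^{-11}$, so no other weights in these windows could improve it by more than 20\%.

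\subsection{The Halo}\label{halo}

It remains to find $\ell$. Let $q$ be spherical and non-increasing with the distance $r$ from the Galactic Center. Two opposite lines of sight form a full chord with impact parameter at most $r_\odot$. The high-latitude sky is symmetric under inversion, so
\be\label{chord}
\Big\langle\int_0^\infty q\,ds\Big\rangle\geq\int_0^\infty q\Big(\sqrt{r_\odot^2+s^2}\Big)\,ds\equiv q_\odot\,\ell_\perp .
\ee
We take $r_\odot=8.2$ kpc and the two profiles considered by GHK. These are NFW with $r_s=20$ kpc, and the isothermal profile $\rho\propto1/(r^2+r_c^2)$ with $r_c=5$ kpc. The source is $q\propto\rho$ for decays and $q\propto\rho^2$ for annihilations.\footnote{We use the same mean for the H.E.S.S. fields. Using the dimmest direction in the sky instead of (\ref{chord}) would weaken the NFW limits by a factor 1.6 for decays and 2.2 for annihilations.}

For uniform diffusion, we bound $q_*$ using the mean of $q$ over a sphere of radius $s$ about the Sun,
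\be
\bar q(s)=\frac{1}{2r_\odot s}\int_{|r_\odot-s|}^{r_\odot+s}r\,q(r)\,dr .
\ee
For NFW decays this peaks at $s=r_\odot$, where $\bar q/q_\odot=[1-r_\odot^2/(r_s+r_\odot)^2]^{-1}=1.09$. For isothermal decays the maximum is 1.00. For isothermal annihilations it is $(r_\odot^2+r_c^2)^2/(4r_\odot^2r_c^2)=1.27$. These three values hold for any $K(E)$.

For NFW annihilations $\bar q$ diverges logarithmically at $s=r_\odot$, so we use the Gaussian average itself. It is at most $1.29\,q_\odot$ for $\lambda\leq3$ kpc, which covers standard propagation at this energy. Its maximum over all $\lambda$ is $2.1\,q_\odot$.

For an arbitrary diffusion tensor, some statement about the inner Galaxy is unavoidable, since a fast enough channel could carry positrons from a cusp to the Sun. We set $q_*=q(5\,{\rm kpc})$. This bounds the flux from everything except the excess of $q$ over that value inside 5 kpc. For isothermal decays even this can be dropped: $q_*=q(0)$ gives $f\leq16\%$ in case a.

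\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
&&\multicolumn{5}{c|}{Uniform diffusion}&\multicolumn{2}{c|}{Any tensor}\\
&$\ell_\perp$/kpc&$q_*/q_\odot$&a&b&c&d&$q_*/q_\odot$&a\\ \hline
Decay, NFW&13.5&1.09&5.3\%&9\%&15\%&20\%&2.09&10\%\\
Decay, isothermal&15.1&1.00&4.4\%&7\%&12\%&17\%&1.84&8\%\\
Annihilation, NFW&7.2&1.29&12\%&20\%&33\%&45\%&4.36&40\%\\
Annihilation, isothermal&7.5&1.27&11\%&19\%&31\%&42\%&3.40&30\%\\ \hline
\end{tabular}
\caption{Upper limits on the share $f$ of the 410 GeV positron flux that can come from $\tau$s of any spectrum, using $\ell\geq\ell_\perp q_\odot/q_*$. The limits scale in proportion to $\tau_E$.}
\label{results}
\end{table}

The results are shown in Table \ref{results}. To summarize, no choice of cascade allows $\tau$s from these halos to account for the positron flux. For a leptonic Higgs giving $\tau$s below 4 TeV, the shortfall with uniform diffusion is a factor of about 19 for decays and 8 for annihilations. It survives the factor of two uncertainty in $\tau_E$.

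\subsection{Discs and Clumps}\label{local}

Can the DM be arranged so as to hide the photons? Consider first a disc with half-thickness $h=\Sigma/(2q_*)$. Its depth is $\ell=1.63\,h$, so case a gives
\be\label{thick}
f\leq\frac{0.40\ {\rm kpc}}{h}
\ee
for \emph{any} diffusion tensor. Only a disc with $h$ below about 400 pc can escape.

For thinner discs and for clumps we use case e, with uniform diffusion. The MED model \cite{delahaye} used by GHK has $K=0.76\ {\rm kpc^2/Myr}$ at 410 GeV. We take $K_*=0.7\ {\rm kpc^2/Myr}$, so that $\lambda_*=1.47$ kpc. Then $\ell_*=2.1$ kpc for any disc, and $\ell_*=2.7$ kpc for any set of sources at $|\vartheta|>20^\circ$. Equation (\ref{main}) becomes
\be\label{floor}
0.36\,I_1+2.4\,I_2\geq f\times\left\{\begin{array}{ll}1.06\times10^{-10}&\mbox{(any disc)}\\[2pt] 1.35\times10^{-10}&\mbox{(any high-latitude clumps)}\end{array}\right.
\ee
in ${\rm cm^{-2}s^{-1}sr^{-1}}$. The same combination for the IGRB fit is $5.0\times10^{-11}$. For $f=1$ the source must therefore be 2.1 or 2.7 times brighter than the whole IGRB. With the allowances of (\ref{budget}), this gives $f\leq0.95$ for discs and $f\leq0.75$ for clumps that are not catalogued as point sources.

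A clump in the Galactic plane is not constrained by the IGRB, but (\ref{bound2}) still applies to it. The solid angle cancels in the total photon fluxes $\mathcal F_i=\Delta\Omega\,I_i$, leaving
\be
0.36\,\mathcal F_1+2.4\,\mathcal F_2\geq\pi^{3/2}e\,\lambda_*\frac{b\,\Phi}{c}=f\times1.1\times10^{-9}\ {\rm cm^{-2}s^{-1}} .
\ee
For the Crab nebula \cite{crab} the left side is $1.6\times10^{-10}\,{\rm cm^{-2}s^{-1}}$. A clump that supplied the positrons would shine with about seven times the Crab flux, at whatever distance it lay.

To summarize, the gain from rearranging the sources is finite, and even the best disc reaches the present limits. The floor (\ref{floor}) scales as $\sqrt{K_*/\tau_E}$, however, and its margin over (\ref{budget}) is smaller than the uncertainty in this factor. We therefore do not claim to exclude a very thin disc with a freely tuned spectrum. Nor do we exclude a diffuse structure confined to $|\vartheta|<20^\circ$.

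\section{Higgs Physics at Colliders}\label{lhc}

GHK tied the cosmic ray signal to the process $Z^*\to HA\to4\tau$, with leptonic Higgs states below about 200 GeV. CMS has now searched for it \cite{cms}. Together with earlier searches, it excludes the aligned model in a band about 100 GeV wide along $m_H\approx m_A$, up to about 360 GeV. Heavier states escape that search, but not (\ref{main}), which is independent of the messenger masses.

The bound also says how the Yukawa couplings would have to change. Suppose the neutral states decay to $\bar\mu\mu$ and $\bar\tau\tau$ in a common ratio $R$, with $\bar ee$ negligible. The muons then have the same spectrum as the $\tau$s, and each gives $G_0(x)/2$ positrons. By (\ref{Se}) this is at most $S_e/0.178$. The total DM share of the flux therefore obeys
\be
f_{\mu+\tau}\leq(1+5.6\,R)\,\frac{\ell_0}{\ell}.
\ee
For case a with an NFW halo and uniform diffusion, $f_{\mu+\tau}=1$ requires $R>3$ for decays and $R>1.3$ for annihilations. A single leptonic doublet has $R=m_\mu^2/m_\tau^2=0.0035$. Such a messenger can thus explain the positrons only if it decays mainly to muons, in which case its LHC signal is four muons. This condition is necessary, and we have not shown it to be sufficient.

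\section{The Explicit DM Models}\label{models}

The models of \cite{ghk} have a heavy lepton, a singlet scalar or an inert doublet as the DM particle. The final states $4\tau$, $2\tau$, $2\tau2\nu$ and $2\tau\nu$ all have $0\leq P\leq1$. They fall under case a for annihilating masses up to 4.1 TeV and decaying masses up to 8.2 TeV, which includes the GHK benchmarks. Heavier DM falls under case c. The decay $\chi\to H^\mp\tau^\pm$ is covered by cases b and d. For $\chi\to H^\mp l^\pm$ with $l=e,\mu$, we bound only the positrons that come from the $\tau$.

For a definite spectrum, the limit on discs and clumps becomes stronger. The $4\tau$ benchmark has a flat $\tau$ spectrum up to 4 TeV. Averaging Table \ref{yields} over it gives $\langle N_2\rangle\approx0.125$ and $\langle\bar T_e\rangle\approx0.28$. The condition $I_2\leq B_2$ alone then gives
\be
f\leq\frac{c\,B_2}{b\,\Phi_{\rm AMS}\,\ell_*}\,\frac{\langle\bar T_e\rangle}{\langle N_2\rangle}=\frac{0.93\ {\rm kpc}}{\ell_*}\leq0.45
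\ee
for any disc or set of high-latitude clumps. The $2\tau$ benchmark, with $E_\tau=2$ TeV, gives $f\leq0.42$ in the same way. With standard transport, unequal boost factors for positrons and photons cannot rescue these benchmarks in any such geometry.

As a check on the normalization, take $\chi\to\bar\tau\tau$ with $m_\chi=4$ TeV, an NFW halo and $\rho_\odot=0.4\ {\rm GeV/cm^3}$. Then $I_2\leq B_2$ gives
\be
\tau_\chi\geq\frac{2N_2\,\rho_\odot\,\ell_\perp}{4\pi\,m_\chi B_2}\approx5\times10^{27}\ {\rm s}.
\ee
This is a few times weaker than the range $(1$--$5)\times10^{28}$ s found in \cite{blanco}. That is expected, since that analysis subtracts astrophysical sources and includes extragalactic emission.

\section{Conclusions and Summary}\label{conclude}

We have shown that the positron flux from $\tau$ decays is bounded by a fixed combination of gamma-ray intensities, equation (\ref{main}). The particle physics enters only through the highest $\tau$ energy and the allowed range of polarization. The astrophysics enters only through the local loss rate and one length. For a smooth source this length is its depth, whatever the diffusion. For an arbitrary source it is set by the diffusion length, whatever the geometry.

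With Fermi and H.E.S.S. data, the bound excludes a standard halo of DM cascading to $\tau$s below 100 TeV as the origin of the AMS-02 flux, for all cascades at once. For $\tau$s below 4 TeV from a leptonic Higgs, the allowed share at 410 GeV is about 5\% for decays and 12\% for annihilations. Discs thicker than about 400 pc are excluded for any diffusion tensor. Thinner discs and high-latitude clumps must be at least twice as bright as the IGRB, which is at the edge of what the data allow. Reducing the room in the IGRB between 200 and 800 GeV by a factor of a few would settle these cases as well.

The transport inequalities (\ref{bound1}) and (\ref{bound2}) follow exactly from the diffusion equation. The numerical limits also rely on the decay model of section \ref{spectra}, the tabulated comparison (\ref{cert}) and the allowances (\ref{budget}). They do not apply to transient sources, to long-lived messengers whose photons are beamed \cite{kim}, or to positrons that do not come from $\tau$s.

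\end{document}
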